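# Optimal auction design with aftermarket collaboration under arbitrary contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller auctions an asset whose value is then produced by her own hidden effort and that of the privately informed winner. Wang, Wang and Xu (2026) solve this problem for linear payments and public signals. We remove both restrictions. For regular technologies in which the partners' contributions multiply, double moral hazard reduces to one linear constraint per bidder. This gives the exact value of the unrestricted problem, and linear contracts with confidential terms approach it. When the seller's effort is pivotal, the solution is in closed form. The public linear auction is then never optimal, although it always earns at least 88% of the optimum. When the winner's effort is pivotal, the seller can approach the entire first-best surplus. The revenue ranking of the two role structures is therefore the reverse of the one obtained with public linear contracts.

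## 1 Introduction

### 1.1 Motivation

A licensor or franchisor who selects a partner by auction usually goes on working with him. Her contract must screen the bidders, motivate the winner and motivate herself. These tasks conflict, because each marginal dollar of output can be promised to only one partner.

Wang, Wang and Xu (2026), henceforth WWX, study this conflict in two settings. Write $\theta$ for the winner's type, and $e^b,e^s$ for the efforts of the winner and the seller.

**Example 1 (Seller-pivotal collaboration).** A laboratory licenses a technology that is worthless unless the laboratory keeps developing it. The value is $(\theta+e^b)e^s$.

**Example 2 (Winner-pivotal collaboration).** A franchisor awards an outlet that earns nothing unless the franchisee runs it. The value is $(\theta+e^s)e^b$.

WWX find the best auction among those with a linear sharing rule and a public signal. It discloses the winner's type, and it earns more in Example 1 than in Example 2. They motivate both restrictions by tractability, noting that the usual approach typically fails for nonlinear contracts and for private beliefs.

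This leaves the basic design question open. What can the seller earn with any contract and any communication, and which conclusions are due to the restrictions?

### 1.2 Results

We first consider all technologies whose value is a product $xz$ of the winner's input and the seller's input, with general convex costs. Either partner can cause the same proportional loss of output, so no contract can tell who shirked. This yields one inequality per bidder: on average, the partners' marginal incentives cannot exceed the value they share.

Our main result is that this is the only restriction that double moral hazard adds to screening. Under a regularity condition, the supremum of revenue over all mechanisms is

$$\inf_{\lambda_1,\dots,\lambda_n>0}\ \mathbb E\Big[\max_i\psi_i(\theta_i;\lambda_i)\Big],$$

where $\psi_i$ is a virtual surplus and $\lambda_i$ is the price of bidder $i$'s inequality (Theorem 1). Linear contracts approach this value. The mediator occasionally shows the seller a decoy in place of the winner's report, and reveals the share only after efforts are chosen.

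There are three consequences for the model of WWX.

First, the *seller-pivotal* problem has a closed-form solution (Theorem 2). The seller works as if she held a share that does not depend on the winner's type. The two effective shares sum to less than one for low types and to more than one for high types.

Second, the *winner-pivotal* problem has no distortion in the limit: the seller can approach the first-best surplus (Theorem 3). This reverses the revenue ranking (Proposition 2).

Third, we determine what the *public linear auction* achieves when the seller is pivotal. It is optimal among all transparent mechanisms, linear or not, and earns at least 88% of the unrestricted optimum (Proposition 1).

The mechanisms that approach the optimum use shares outside $[0,1]$ on a rare event. The gain from confidentiality does not depend on this. Shares in $(0,1)$ already beat the seller-pivotal public auction (Proposition 3). With additive efforts, shares in $[0,1]$ attain the unrestricted optimum exactly (Proposition 5).

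### 1.3 Related literature

The closest work is WWX, from which we take the setting and the strategy of first bounding revenue and then matching the bound. It belongs to the literature on security bids (DeMarzo, Kremer and Skrzypacz, 2005) and aftermarkets (Dworczak, 2020). When only the winner exerts effort, Laffont and Tirole (1987) and McAfee and McMillan (1987) solve the unrestricted problem and implement it with linear contracts. Our bound on information rents is their argument. McAfee and McMillan (1991) treat privately informed teams whose principal exerts no effort and can break the budget. Theorem 1 is the counterpart of these results for a principal who belongs to the team.

Without private types, Romano (1994) and Bhattacharyya and Lafontaine (1995) show that linear sharing is optimal under double moral hazard, and Carroll and Bolte (2023) give it a robustness foundation. Proposition 1(i) extends the first of these arguments to transparent auctions.

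Two ideas come from the theory of partnerships. One is that deviations which cannot be attributed to a partner limit efficiency (Holmström, 1982; Legros and Matthews, 1993). The other is that rare secret actions, combined with large transfers, can deter the remaining deviations (Legros and Matthews, 1993; Rahman and Obara, 2010). Strausz (2012) relates such contracts to the framework of Myerson (1982). Obara (2008) and Krähmer (2020) use secret randomization to extend the surplus extraction of Crémer and McLean (1988). These papers mainly ask when efficiency or full extraction is possible. Theorems 1 and 2 compute the optimum when both fail. Theorem 3 obtains both with a continuum of independent types, linear contracts and no budget breaker.

Finally, Jehiel (2015) shows that transparency is generically suboptimal in rich agency problems. Dütting, Li, Talgam-Cohen and Wu (2026) bound its cost when an outside principal sends public signals to a team. In our problem the information must first be elicited, and it is withheld from the designer herself.

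Section 2 sets out the model and Section 3 solves it. Section 4 describes the implementation, Section 5 treats two further technologies, and Section 6 concludes. Most proofs are in the Appendices.

## 2 The model

A seller faces $n\ge1$ bidders, and everyone is risk neutral. Types are independent. Type $\theta_i$ has distribution $F_i$ with a positive, continuously differentiable density $f_i$ on $\Theta_i=[\underline\theta_i,\overline\theta_i]\subset[0,\infty)$. The inverse hazard rate $h_i=(1-F_i)/f_i$ is nonincreasing.

### 2.1 Value creation

The winner supplies an input $x\ge0$ at cost $C(\theta,x)$. The seller supplies $z\ge0$ at cost $K(z)$. Both cost functions are continuously differentiable, and:

- $C$ is convex in $x$, with $C(\theta,0)=C_x(\theta,0)=0$. The marginal cost $C_x$ is nonincreasing in $\theta$ and tends to infinity with $x$.
- $K$ is strictly convex, with $K(0)=K'(0)=0$ and $K'(z)\to\infty$.

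It follows that $-C_\theta$ is nonnegative and nondecreasing in $x$.

Only the realized output $y$ is contractible. Its distribution depends on $(\theta,x,z)$ only through its mean $V$, and $\mathbb E[\,|y|\mid V]$ is locally bounded in $V$. Deterministic output and additive noise are both allowed.

A **product technology** has $V=xz$. This covers values of the form $A(\theta,e^b)B(e^s)$, by taking the two factors as the inputs. The technologies of WWX are the following, where $t^+=\max\{t,0\}$.

| Technology | $V$ | $C(\theta,x)$ |
|---|---|---|
| Seller-pivotal | $xz$ | $c((x-\theta)^+)$ |
| Winner-pivotal | $(\theta+z)x$ | $c(x)$ |
| Nested, $\zeta\in[0,1]$ | $(\zeta\theta+z)x$ | $c((x-(1-\zeta)\theta)^+)$ |

Here $c$ has the same properties as $K$. WWX use **quadratic costs**, $c(e)=K(e)=e^2/2$.

**Remark 1 (Free disposal).** We let the winner withhold his innate productivity at no cost, for instance by choosing $x<\theta$ in the seller-pivotal model. WWX do not list this option. It is useless whenever output is stochastically increasing in $V$ and the winner's retained payoff is nondecreasing in output. Our upper bounds therefore also hold without free disposal for all such contracts, including equity, debt and options. The winner-pivotal model is unchanged.

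### 2.2 Mechanisms and feasibility

Bidders report their types to a mediator. Using a publicly known lottery that depends on the reports, the mediator draws:

1. **An allocation.** This is a winner, if any, whose identity is announced.
2. **Payments.** Each bidder $j$ owes the seller cash $T_j$. The winner also owes her $P(y)$, where the contract $P$ is any measurable function.
3. **Messages.** Each partner receives a private message that includes a recommended input.

The partners then choose their inputs simultaneously. Output is realized, and the payments are disclosed and made. Messages may reveal the payments in advance, so public contracts are a special case. As in WWX, no third party has a stake in output and no money is burned.

A contract is **linear** if $P(y)=(1-\beta)y$ for some $\beta\in\mathbb R$, the winner's share. We assume that payments, values and costs are integrable, and that payments remain so when a partner reduces an input.

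**Definition 1.** A mechanism is **feasible** if truthful reporting and obedience form a Bayesian equilibrium and every type's payoff $U_i(\theta_i)$ is nonnegative. Deviations include a misreport followed by disobedience.

By the revelation principle of Myerson (1982), this class covers arbitrary auction formats, disclosure policies and mixed strategies. Let $\mathrm{Rev}$ be the seller's expected receipts net of her effort cost. Let $\mathrm{Rev}^*$ be its supremum over feasible mechanisms.

## 3 Optimal mechanism

### 3.1 An upper bound

Sections 3.1 and 3.2 concern product technologies. Let $\mathbf 1_i$ indicate that bidder $i$ wins, and define

$$J_i(\theta,x,z)=xz-C(\theta,x)-K(z)+h_i(\theta)C_\theta(\theta,x),$$

$$g(\theta,x,z)=xz-xC_x(\theta,x)-zK'(z).$$

The function $J_i$ is surplus net of information rent. To interpret $g$, call $C_x/z$ and $K'/x$ the *effective shares*. These are the shares of output under which the partners would choose $x$ and $z$. Then $g\ge0$ says that the effective shares sum to at most one.

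**Lemma 1.** *Every feasible mechanism satisfies $\mathrm{Rev}\le\sum_i\mathbb E[\mathbf 1_iJ_i]$.*

Call an event *mutually recognized* if its indicator is almost surely a function of the winner's information, and also of the seller's, when they choose their inputs.

**Lemma 2.** *In every feasible mechanism, $\mathbb E[\mathbf 1_E\,g]\ge0$ for each mutually recognized event $E\subseteq\{i\text{ wins}\}$. In particular,*

$$\mathbb E[\mathbf 1_i\,g]\ge0\qquad\text{for every }i.\tag{1}$$

*Proof.* See Appendix A.1 for both lemmas.

For $\lambda>0$ and $\boldsymbol\lambda\in(0,\infty)^n$, set

$$L_i=J_i+\lambda g,\qquad \psi_i(\theta;\lambda)=\sup_{x,z\ge0}L_i,\qquad D(\boldsymbol\lambda)=\mathbb E\Big[\max_i\psi_i(\theta_i;\lambda_i)\Big].$$

Taking $x=z=0$ shows that $\psi_i\ge0$. The two lemmas therefore give

$$\mathrm{Rev}\ \le\ \sum_i\mathbb E[\mathbf 1_i(J_i+\lambda_ig)]\ \le\ D(\boldsymbol\lambda).\tag{2}$$

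### 3.2 The bound is tight

The seller has an obedience constraint for every message and every deviation. We now show that (1) summarizes all of them.

A **plan** consists of winning probabilities $q_i(\boldsymbol\theta)$ and bounded measurable inputs $x_i(\theta_i),z_i(\theta_i)$. It is **monotone** if $q_i$ and the *piece rate* $p_i(\theta_i)=C_x(\theta_i,x_i(\theta_i))$ are nondecreasing in $\theta_i$.

**Lemma 3.** *Suppose a monotone plan satisfies $\mathbb E[q_ig]>0$ for every $i$. For every small $\varepsilon>0$, some feasible mechanism with linear contracts has allocation rule $q$ and revenue at least $\sum_i\mathbb E[q_iJ_i]-O(\varepsilon)$.*

*Proof.* See Appendix A.2.

**Definition 2.** The environment is **regular** if, for every $i$:

- (R1) For $\lambda>0$, the function $L_i$ has a unique maximizer $(x_i,z_i)(\theta;\lambda)$, which is continuous in $(\theta,\lambda)$.
- (R2) For $\lambda>0$, the virtual surplus $\psi_i$ is strictly increasing in $\theta$, and the piece rate at the maximizer is nondecreasing in $\theta$.
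- (R3) $g(\theta,x,z)>0$ for some $\theta\in\Theta_i$ and some $x,z$.

Condition (R2) plays the role of regularity in Myerson (1981). The conditions hold for every admissible type distribution in the seller-pivotal model of WWX and under Cobb–Douglas production (Appendices A.4 and A.8).

**Theorem 1 (Product technologies).** *In a regular environment,*

$$\mathrm{Rev}^*=\inf_{\boldsymbol\lambda\in(0,\infty)^n}\mathbb E\Big[\max_i\psi_i(\theta_i;\lambda_i)\Big].$$

*This value is approached by feasible mechanisms that use only linear contracts and that, for some $\boldsymbol\lambda$, award the asset to the bidder with the highest $\psi_i(\theta_i;\lambda_i)$.*

*Proof.* See Appendix A.3.

The search over all contracts and information structures thus reduces to a convex minimization in $n$ variables. The value does not depend on the noise in output, and nonlinear contracts add nothing to it.

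### 3.3 Seller-pivotal collaboration

With quadratic costs it is convenient to replace $\lambda$ by $r=(1+\lambda)/(1+2\lambda)\in(\tfrac12,1)$. Define

$$b_i(\theta;r)=\frac{\big[(r^2+r-1)\theta-(2r-1)h_i(\theta)\big]^+}{1-r^2},\qquad
\psi_i^{sp}(\theta;r)=\frac{r^2\theta^2+(1-r^2)\,b_i(\theta;r)^2}{2(2r-1)}.\tag{3}$$

**Theorem 2 (Seller-pivotal collaboration).** *Suppose costs are quadratic.*

*(i) The optimal revenue is*

$$\mathrm{Rev}^*=\min_{\boldsymbol r\in(1/2,1)^n}\mathbb E\Big[\max_i\psi_i^{sp}(\theta_i;r_i)\Big],$$

*and linear contracts approach it.*

*(ii) Let $\boldsymbol r$ be a minimizer, and take any sequence of feasible mechanisms whose revenue tends to $\mathrm{Rev}^*$. The bidder with the highest $\psi_i^{sp}(\theta_i;r_i)$ wins with probability tending to one. The efforts $e^b=x-\theta_i$ and $e^s=z$ converge in probability to*

$$e^b=b_i(\theta_i;r_i),\qquad e^s=r_i(\theta_i+e^b).$$

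*(iii) No feasible mechanism attains $\mathrm{Rev}^*$ exactly.*

*Proof.* See Appendix A.4.

The seller's effective share is the constant $r_i$, while the winner's rises with his type. Incentives left unused when a low type wins are spent when a high type wins.

For example, take one bidder with a uniform type on $[0,1]$. Numerically, $r\approx0.72$ and $\mathrm{Rev}^*\approx0.212$, compared with $0.203$ for the auction of WWX. The sum of the effective shares runs from $0.72$ for low types to about $1.18$ for the highest.

### 3.4 Winner-pivotal collaboration

The winner-pivotal technology is not a product. The winner's type changes how output responds to the seller's effort. If that effort is secretly varied, he cannot reproduce the output of another type. Likewise, a seller who is unsure of $\theta$ cannot reproduce his shirking. The arguments behind Lemmas 1 and 2 both fail.

Let $S(\theta)=\sup_{x,z}\{(\theta+z)x-c(x)-K(z)\}$. Call costs **coercive** if, for the highest possible type, this objective tends to $-\infty$ as $x+z\to\infty$. An example is $c(e)=K(e)=\kappa e^2/2$ with $\kappa>1$. At $\kappa=1$, the case of WWX, first-best surplus is infinite.

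**Theorem 3 (Winner-pivotal collaboration).**

*(i) With coercive costs, $\mathrm{Rev}^*=\mathbb E[\max_iS(\theta_i)]$.*

*(ii) With quadratic costs, $\mathrm{Rev}^*=\infty$. The same holds for every nested technology with $\zeta>0$.*

*In both cases linear contracts approach the supremum.*

*Proof.* See Appendix A.5.

### 3.5 Comparison with public linear auctions

We use the following results of WWX (Lemmas 4–6 and Theorem 2) for the seller-pivotal model with quadratic costs. In Propositions 1 and 3 we keep their assumption that $\underline\theta_if_i(\underline\theta_i)<1$.

Put $d=1-\alpha+\alpha^2$. Their auction earns $\mathrm{Rev}^{pub}=\mathbb E[\max_i\phi_i(\theta_i)]$, where

$$\phi_i(\theta)=\max_{\alpha\in[0,1]}\left\{\frac{2\alpha d-\alpha^4}{2d^2}\,\theta^2-\frac{\alpha(1-\alpha)}{d}\,h_i(\theta)\,\theta\right\}\tag{4}$$

is strictly increasing. The bidder with the highest $\phi_i$ wins. The seller's share is the maximizer $\alpha_i(\theta)\ge\frac12$, which is nonincreasing. The inputs are $x=\theta/d$ and $z=\alpha x$. Where $0<h_i(\theta)<\theta$, the share lies in $(\frac23,1)$, is strictly decreasing, and solves

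$$\frac{\alpha^3+\alpha-1}{d\,(2\alpha-1)}=\frac{h_i(\theta)}{\theta}.\tag{5}$$

They also show that the left side of (5) has a positive derivative there.

Call a mechanism **transparent** if both partners learn the winner's report and both recommendations.

**Proposition 1.** *In the seller-pivotal model with quadratic costs:*

*(i) No feasible transparent mechanism earns more than $\mathrm{Rev}^{pub}$, whatever contracts it uses.*

*(ii) $0.88\,\mathrm{Rev}^*\le\mathrm{Rev}^{pub}<\mathrm{Rev}^*$.*

**Proposition 2.** *Suppose $c=K$ and costs are coercive or quadratic. For all type distributions, $\mathrm{Rev}^*$ is strictly higher under winner-pivotal than under seller-pivotal collaboration.*

*Proof.* See Appendix A.6 for both propositions.

Proposition 3 of WWX gives the opposite ranking for public linear auctions. The advantage they find in being pivotal therefore depends on the instruments the seller is allowed.

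## 4 Implementation

**Auctions with a decoy.** The mechanisms behind Theorem 1 are sealed-bid auctions scored by virtual surplus. With probability $1-\varepsilon$, the mediator shows the seller the winner's report, and a fixed royalty applies. With probability $\varepsilon$, he shows her an independent draw from the distribution of that bidder's winning reports, and a different share applies. Neither partner knows which case occurred.

The next lemma chooses the second share. It shows that the partners' incentives can be set separately, subject to one adding-up condition. Think of $\omega$ as the winner's information and $s$ as the seller's.

**Lemma 4.** *Let $(\omega,s_0)$ be a random pair, and let $s_1$ be a copy of $s_0$ independent of that pair. Let $s=s_1$ on an independent event $\mathcal D$ of probability $\varepsilon>0$, and $s=s_0$ otherwise. Let $x(\omega),R(s)\in\mathbb R$ and $u(\omega),\varphi(s)\in\mathbb R^k$ be bounded. Suppose that $\mathbb Ex>0$, that $\Sigma=\mathbb E[\varphi\varphi^\top]$ is invertible, and that*

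$$\mathbb E[xu]=\mathbb E[R\varphi].\tag{6}$$

*Then for any constant $\beta_0$ there is a bounded function $\beta$ of $(\omega,s,\mathbf 1_{\mathcal D})$, equal to $\beta_0$ outside $\mathcal D$, such that*

$$\mathbb E[\beta\varphi\mid\omega]=u,\qquad\mathbb E[\beta x\mid s]=R.$$

*Proof.* Subtracting $\beta_0\mathbb E[\varphi\mid\omega]$ from $u$ and $\beta_0\mathbb E[x\mid s]$ from $R$ preserves (6). We may therefore take $\beta_0=0$. Set

$$\beta=\frac{\mathbf 1_{\mathcal D}}{\varepsilon}\left[\Big(u(\omega)-\frac{\mathbb E[xu]}{\mathbb Ex}\Big)^{\!\top}\Sigma^{-1}\varphi(s)+\frac{R(s)}{\mathbb Ex}\right].$$

The event $\mathcal D$ has probability $\varepsilon$ given $\omega$, and also given $s$. On $\mathcal D$, the variables $\omega$ and $s$ are independent and have their unconditional distributions. Hence

$$\mathbb E[\beta\varphi\mid\omega]=u-\frac{\mathbb E[xu]}{\mathbb Ex}+\frac{\mathbb E[R\varphi]}{\mathbb Ex}=u.$$

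In $\mathbb E[\beta x\mid s]$, the first term in the bracket averages to zero and the second gives $R$. ∎

**Ordinary shares.** The share on $\mathcal D$ is of order $1/\varepsilon$. A different signal produces a gain without such large stakes.

**Proposition 3.** *In the seller-pivotal model with quadratic costs, some feasible mechanism with linear contracts and shares in $[0,1]$ earns strictly more than $\mathrm{Rev}^{pub}$. It has the same allocation, winner's effort and bidder payoffs as the auction of WWX, and every share it changes lies in $(0,1)$.*

*Proof.* See Appendix A.7.

The mediator moves the seller's signal up or down by a small amount $\delta$, and raises her share when he moves it up. This transfers her incentives from low types to high types at first order in $\delta$. The loss from her imprecise information is of smaller order.

## 5 Extensions

### 5.1 Cobb–Douglas production

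Let $V=\theta(e^s)^{\kappa_s}(e^b)^{\kappa_b}$, where $\kappa_s,\kappa_b>0$ and $\kappa_s+\kappa_b<1$. Measure efforts by their cost, and suppose $\underline\theta_i>0$. Put

$$\alpha=\frac{\kappa_s(1+\lambda)}{\kappa_s+\lambda},\qquad\beta_i(\theta)=\frac{\kappa_b(1+\lambda)}{\kappa_b+\lambda+h_i(\theta)/\theta}.$$

**Proposition 4.** *This environment is regular. The effective shares at the maximizer of $L_i$ are $\alpha$ for the seller and $\beta_i(\theta)$ for the winner, and Theorem 1 holds with*

$$\psi_i(\theta;\lambda)=(1-\kappa_s-\kappa_b)(1+\lambda)\big[\theta(\kappa_s\alpha)^{\kappa_s}(\kappa_b\beta_i(\theta))^{\kappa_b}\big]^{1/(1-\kappa_s-\kappa_b)}.$$

*Proof.* See Appendix A.8.

### 5.2 Additive efforts

Let $V=\theta+e^b+e^s$. Efforts are real numbers and cost $(e^+)^2/2$, so either partner can destroy value freely. Define

$$\psi_i^{a}(\theta;r)=\theta+1-r+\tfrac12r^2+\tfrac12\big([r-h_i(\theta)]^+\big)^2.$$

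**Proposition 5.** *Let $\boldsymbol r$ minimize $\mathbb E[\max_i\psi_i^a(\theta_i;r_i)]$ over $[\frac12,1]^n$. This minimum equals $\mathrm{Rev}^*$ and is attained as follows. The bidder with the highest $\psi^a_i$ wins and keeps the share $[r_i-h_i(\theta_i)]^+\in[0,1]$. The seller learns only his identity before she chooses her effort.*

*Proof.* See Appendix A.8.

No decoy is needed here, because the seller's ideal effort does not depend on the winner's type.

## 6 Conclusion

For regular product technologies, linearity of the contract costs the seller nothing once its terms can be confidential. Transparency requires the partners' incentives to fit within the value type by type, whereas confidentiality requires this only on average. When the winner is pivotal, confidentiality removes both free riding and information rents in the limit.

These conclusions rely on risk neutrality, a trusted mediator, and partners who follow the recommended equilibrium without pooling their information. We have not found the exact optimum in the two pivotal models when shares must lie in $[0,1]$. For the seller-pivotal model of WWX, Propositions 1 and 3 place it strictly above $\mathrm{Rev}^{pub}$ and at most at $\mathrm{Rev}^{pub}/0.88$.

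## Appendices

### A.1 Proofs of Lemmas 1 and 2

**Lemma 1.** A type $\theta'>\theta$ can report $\theta$ and supply the recommended input. This leaves the distribution of output and payments unchanged, so

$$U_i(\theta')-U_i(\theta)\ge\mathbb E\big[\mathbf 1_i\,(C(\theta,x)-C(\theta',x))\mid\theta_i=\theta\big]\ge0.$$

Thus $U_i$ is nondecreasing. By Fatou's lemma, $U_i'(\theta)\ge\mathbb E[-\mathbf 1_iC_\theta\mid\theta_i=\theta]$ almost everywhere. Since $U_i(\underline\theta_i)\ge0$,

$$\mathbb EU_i\ge\int_{\Theta_i}(1-F_i)\,U_i'\ge\mathbb E[-\mathbf 1_ih_iC_\theta].$$

Revenue is total surplus minus $\sum_i\mathbb EU_i$, which proves the lemma. ∎

**Lemma 2.** Let $\bar P(v)$ be the expected payment under the drawn contract when mean output is $v$. Fix $k\in(0,1)$. Neither partner gains by multiplying the recommended input by $k$ on $E$. Therefore

$$\mathbb E\big[\mathbf 1_E\big(V-\bar P(V)-C(\theta_i,x)\big)\big]\ge\mathbb E\big[\mathbf 1_E\big(kV-\bar P(kV)-C(\theta_i,kx)\big)\big],$$

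$$\mathbb E\big[\mathbf 1_E\big(\bar P(V)-K(z)\big)\big]\ge\mathbb E\big[\mathbf 1_E\big(\bar P(kV)-K(kz)\big)\big].$$

Adding these eliminates the contract:

$$\mathbb E[\mathbf 1_EV]\ge\mathbb E\left[\mathbf 1_E\,\frac{C(\theta_i,x)-C(\theta_i,kx)+K(z)-K(kz)}{1-k}\right].$$

By convexity, the quotient increases to $xC_x+zK'$ as $k\uparrow1$. Monotone convergence completes the proof. ∎

### A.2 Proof of Lemma 3

**The seller's input.** Bidder $i$ wins with positive probability because $\mathbb E[q_ig]>0$. Condition on this event and drop the index $i$. Construct $s$ as in Lemma 4, with $\omega=s_0=\theta$. Then

$$X(s):=\mathbb E[x(\theta)\mid s]=(1-\varepsilon)x(s)+\varepsilon\,\mathbb Ex.$$

We have $\mathbb Ex>0$, since $g>0$ requires $x>0$. For $\sigma\in[0,1]$ define

$$z_\sigma(s)=(1-\sigma)z(s)+\sigma(K')^{-1}(X(s)),\qquad
\Gamma(\sigma)=\mathbb E\big[z_\sigma(X-K'(z_\sigma))\big]-\mathbb E[px].$$

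For small $\varepsilon$, $\Gamma(0)=\mathbb Eg+O(\varepsilon)>0$. Also $\Gamma(1)=-\mathbb E[px]\le0$. By continuity there is $\sigma>0$ with $\Gamma(\sigma)=0$, and then $z_\sigma>0$. The mediator recommends $x(\theta)$ to the winner. He shows the seller $s$ and recommends $z_\sigma(s)$.

**The share.** Apply Lemma 4 with $\varphi=z_\sigma$, $u=p$ and $R=X-K'(z_\sigma)$. Condition (6) is $\Gamma(\sigma)=0$.

Apart from cash, the seller's payoff from an input $z'$ is

$$z'\,\mathbb E[(1-\beta)x\mid s]-K(z')=z'K'(z_\sigma(s))-K(z').$$

It is maximized at $z_\sigma(s)$, so she obeys. A winner of type $\theta$ who reported $\hat\theta$ and supplies $x'$ receives $p(\hat\theta)x'-C(\theta,x')$. After a truthful report he obeys.

**Cash and truthful reporting.** Let $W(\theta,p)=\max_{x'}\{px'-C(\theta,x')\}$ and $\rho(\tau)=-C_\theta(\tau,x(\tau))\ge0$. Fix the rivals' reports, and write $q(\theta)$ for the bidder's winning probability. Charge

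$$T(\theta)=q(\theta)W(\theta,p(\theta))-\int_{\underline\theta}^{\theta}q\rho .$$

A truthful report yields $U(\theta)=\int_{\underline\theta}^\theta q\rho\ge0$.

Consider a report $\hat\theta$. Since $p$ is nondecreasing and $C$ is convex in $x$, each type $\tau$ has a best response $\hat x(\tau)$ to $p(\hat\theta)$ with $\hat x(\tau)\le x(\tau)$ if $\tau\ge\hat\theta$, and $\hat x(\tau)\ge x(\tau)$ if $\tau\le\hat\theta$. Best responses lie in a compact set. The envelope theorem (Milgrom and Segal, 2002) and the monotonicity of $-C_\theta$ in $x$ give, for either order of $\theta$ and $\hat\theta$,

$$W(\theta,p(\hat\theta))-W(\hat\theta,p(\hat\theta))=\int_{\hat\theta}^{\theta}-C_\theta(\tau,\hat x(\tau))\,d\tau\le\int_{\hat\theta}^\theta\rho .$$

Since $q$ is nondecreasing, the report $\hat\theta$ followed by any input yields at most

$$U(\hat\theta)+q(\hat\theta)\int_{\hat\theta}^\theta\rho\ \le\ U(\hat\theta)+\int_{\hat\theta}^\theta q\rho=U(\theta).$$

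**Revenue.** Bidder $i$'s expected rent is $\mathbb E[-q_ih_iC_\theta]$. The function $Xz-K(z)$ is concave in $z$, and $z_\sigma(s)$ lies between $z(s)$ and its maximizer. Hence

$$\mathbb E[Xz_\sigma-K(z_\sigma)]\ge\mathbb E[X(s)z(s)-K(z(s))]=\mathbb E[x(\theta)z(\theta)-K(z(\theta))]+O(\varepsilon).$$

Summing over bidders and subtracting the winner's costs and the rents proves the lemma. ∎

### A.3 Proof of Theorem 1

Inequality (2) gives $\mathrm{Rev}^*\le\inf D$. For the converse we find plans to which Lemma 3 applies.

Let $g_i(\theta;\lambda)$ be the value of $g$ at the maximizer of $L_i$. The function $\psi_i(\theta;\cdot)$ is a supremum of affine functions, and $g_i$ is a subgradient. By (R1), $g_i$ is continuous. It is therefore the derivative of $\psi_i$, and it is nondecreasing in $\lambda$.

Given $\boldsymbol\lambda$, consider the plan that awards the asset to the highest $\psi_i$, breaks ties by index, and uses the maximizing inputs. By (R2), this plan is monotone and ties have probability zero. Dominated convergence gives

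$$\frac{\partial D}{\partial\lambda_i}=G_i:=\mathbb E[q_ig_i],\qquad\text{and}\qquad\sum_i\mathbb E[q_iJ_i]=D(\boldsymbol\lambda)-\sum_i\lambda_iG_i.\tag{7}$$

By (R3) and continuity, $\psi_i$ grows at least linearly in $\lambda$ on an interval of types. Since every $\psi_i$ is nonnegative, $D(\boldsymbol\lambda)\ge c_1\sum_i\lambda_i-c_2$ for some constants $c_1>0$ and $c_2$.

For $0<\delta\le\min\{1,c_1/2\}$, the function $D(\boldsymbol\lambda)-\delta\sum_i\lambda_i$ therefore has a minimizer $\boldsymbol\lambda^\delta$ on $[\delta,\infty)^n$. Comparison with $(1,\dots,1)$ shows that these minimizers are bounded uniformly in $\delta$.

The first-order conditions say that $G_i\ge\delta$, with equality unless $\lambda_i^\delta=\delta$. In the latter case $G_i\le\max_\theta|g_i(\theta;1)|$. In both cases $\lambda_i^\delta G_i=O(\delta)$. The plan at $\boldsymbol\lambda^\delta$ thus meets the hypothesis of Lemma 3, and by (7) its value is at least $\inf D-O(\delta)$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

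### A.4 Proof of Theorem 2

**Part (i).** With $b=(x-\theta)^+$,

$$L_i=(1+\lambda)xz-(\tfrac12+\lambda)z^2-\tfrac12b^2-h_ib-\lambda xb.$$

The unique optimal $z$ is $rx$. The resulting function is strictly increasing in $x$ on $[0,\theta]$, so we may put $x=\theta+b$. Using $2r-1=1/(1+2\lambda)$ and $1-r=\lambda/(1+2\lambda)$, we obtain

$$(2r-1)L_i=\tfrac12r^2\theta^2+\big[(r^2+r-1)\theta-(2r-1)h_i\big]b-\tfrac12(1-r^2)b^2.$$

Maximizing over $b\ge0$ gives (3) and (R1).

The piece rate is $b_i$. It is nondecreasing in $\theta$ if $r^2+r-1\ge0$, and identically zero otherwise. Hence $\psi_i^{sp}$ is strictly increasing, and (R2) holds. For (R3), take $x=\theta>0$ and $z=\theta/2$.

Theorem 1 now applies. As $r\downarrow\frac12$, $\psi_i^{sp}$ diverges at every positive type. As $r\uparrow1$, it diverges wherever $\theta>h_i(\theta)$, which holds near $\overline\theta_i$. So the infimum is a minimum.

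**Part (ii).** Let $\Delta=\max_j\psi_j^{sp}-\sum_i\mathbf 1_iL_i\ge0$, evaluated at the minimizer. By (2), $\mathbb E\Delta\le\mathrm{Rev}^*-\mathrm{Rev}\to0$.

Fix $\delta>0$. The function $L_i$ has a unique maximizer and tends to $-\infty$ as $x+z\to\infty$. So for almost every type profile, $\Delta$ has a positive lower bound over outcomes that misallocate the asset or use inputs at distance at least $\delta$ from the maximizer. This bound and the type distribution do not depend on the mechanism. The probability of such outcomes therefore tends to zero.

**Part (iii).** Suppose a mechanism attains $\mathrm{Rev}^*$. Then (2) holds with equality, so $\mathbb E[\mathbf 1_ig]=0$ and the efforts are almost surely those in (ii).

The seller's recommendation is then strictly increasing in $\theta_i$. Thus $\{i\text{ wins},\ g<0\}$ is mutually recognized, and Lemma 2 shows that it is null. It follows that $g=x\,[r_i(1-r_i)x-b_i]=0$ almost surely when $i$ wins.

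For some $i$, then, $b_i/\theta$ equals a positive constant on a set of positive measure. But $h_i(\theta)/\theta$ is strictly decreasing, so by (3) the ratio $b_i/\theta$ is strictly increasing wherever it is positive. This is a contradiction. ∎

### A.5 Proof of Theorem 3

Let $V=(\zeta\theta+z)x$ with $\zeta>0$. Under a confidential share, a winner of true type $\tau$ who receives the message $\omega$ faces the piece rate

$$\pi_\omega(\tau)=\zeta\tau\,\mathbb E[\beta\mid\omega]+\mathbb E[\beta z\mid\omega].$$

Lemma 4 lets us choose both coefficients of this affine function.

**Claim.** *Take a plan and affine functions $\pi_{i,\theta}$ whose coefficients are bounded and measurable in $\theta$. Suppose that:*

- *(a) $K'(z_i(\theta))=x_i(\theta)$, and $z_i$ is injective on positive types;*
- *(b) $\pi_{i,\theta}(\tau)x-C(\tau,x)$ is maximized over $(\tau,x)\in\Theta_i\times\mathbb R_+$ at $(\theta,x_i(\theta))$;*
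- *(c) $x_i(\theta)\pi_{i,\theta}(\tau)>0$ for all $\theta,\tau\in\Theta_i$ with $\theta>0$.*

*Then feasible mechanisms with linear contracts earn arbitrarily close to the plan's total surplus, or more.*

*Proof.* **The mechanism.** Exclude bidders who win with probability zero under the plan. Fix a small $\varepsilon>0$ and then a large $M$. Independently of the reports, the mediator draws a regime.

- With probability $1-\varepsilon$ he follows the plan. A winner who reported $\theta$ faces the piece rate $\pi_{i,\theta}$, and pays the maximum in (b) as cash.
- With probabilities $\eta_i^+$ and $\eta_i^-$, he gives the asset to bidder $i$ for no cash, with the respective piece rates
$$\pi^+(\tau)=M(\tau-\overline\theta_i+\varepsilon),\qquad\pi^-(\tau)=M(\underline\theta_i+\varepsilon-\tau).$$
He recommends the reported type's smallest best response $x^\pm(\theta)$.
- Otherwise there is no sale.

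The input $x^\pm$ is positive exactly for types less than $\varepsilon$ from the corresponding endpoint. Its mean $m^\pm$ under $F_i$ is positive and nondecreasing in $M$. Write $\eta_i^\pm=a^\pm/(Mm^\pm)$, with weights $a^\pm$ to be chosen for each $i$.

The winner's message $\omega$ consists of the regime and his report. Let $\mu_i$ be the distribution of $\theta_i$ given that $i$ wins under the plan. In the first regime, $s_0$ is the report. In the others, it is an independent draw from $\mu_i$. Conditional on $i$ winning, form $s$ as in Lemma 4, and recommend $z=z_i(s)$ to the seller. The signal $s$ has distribution $\mu_i$ whatever the weights.

**Choosing the weights.** Consider the affine function

$$Z(\tau)=\mathbb E\Big[\mathbf 1_i\Big(x\,\pi_\omega(\tau)-(x-K'(z))(\zeta\tau+z)\Big)\Big].$$

By (a), the first regime contributes $\ell(\tau)+O(\varepsilon)$, where $\ell(\tau)=\mathbb E[q_ix_i\pi_{i,\theta_i}(\tau)]$. By (c), $\ell>0$ on $\Theta_i$. The other two regimes contribute

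$$a^\pm\left[\frac{\pi^\pm(\tau)}{M}-\frac{\mathbb E[(x^\pm-K'(z))(\zeta\tau+z)]}{Mm^\pm}\right].$$

The last fraction is $O\big((1+m^\pm)/(Mm^\pm)\big)$, so it vanishes as $M\to\infty$ with $\varepsilon$ fixed. For large $M$ we therefore have, on $\Theta_i$,

$$Z(\tau)=\ell(\tau)+O(\varepsilon)+a^+\big(\tau-\overline\theta_i+O(\varepsilon)\big)+a^-\big(\underline\theta_i-\tau+O(\varepsilon)\big),$$

with error terms that do not depend on $a^\pm$. The equations $Z(\underline\theta_i)=Z(\overline\theta_i)=0$ are linear in $a^\pm$. For small $\varepsilon$ they have the positive solution

$$a^+=\frac{\ell(\underline\theta_i)}{\overline\theta_i-\underline\theta_i}+O(\varepsilon),\qquad a^-=\frac{\ell(\overline\theta_i)}{\overline\theta_i-\underline\theta_i}+O(\varepsilon).$$

With these weights $Z\equiv0$. Take $M$ large enough that $\sum_i(\eta_i^++\eta_i^-)\le\varepsilon$.

**Feasibility.** Condition on $i$ winning. Let $\varphi=(1,z_i(s))^\top$ and $R=\mathbb E[x\mid s]-K'(z_i(s))$. Define $u(\omega)\in\mathbb R^2$ by $\pi_\omega(\tau)=(\zeta\tau,1)\,u(\omega)$.

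Since $\zeta>0$, the identity $Z\equiv0$ is exactly (6). The matrix $\Sigma$ is invertible because $z_i(s)$ is not almost surely constant. Lemma 4 supplies a share that generates the required piece rates.

The seller's marginal return to her input is $\mathbb E[(1-\beta)x\mid s]=K'(z_i(s))$, so she obeys. In the first regime, (b) shows that truthful reporting and obedience give the bidder zero, and that no deviation gives more. In the other regimes his opportunities do not depend on his report, and his payoff is nonnegative. The mechanism is thus feasible.

**Revenue.** In the first regime the seller receives all the surplus, which is within $O(\varepsilon)$ of the plan's. In the other regimes expected output is nonnegative. The winner's expected receipts there are at most $M\varepsilon m^\pm$, since $\pi^\pm\le M\varepsilon$ on $\Theta_i$. Each such regime therefore costs her at most $\varepsilon a^\pm+\eta_i^\pm\sup K(z_i)=O(\varepsilon)$. ∎

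**Part (i).** Individual rationality bounds revenue by first-best surplus. For the converse, award the asset to the bidder with the highest $S(\theta_i)$, and take a measurable selection of first-best inputs. These are bounded by coercivity.

For $\theta>0$ we have $S(\theta)>0$, so $x>0$. The first-order conditions are $K'(z)=x$ and $c'(x)=\theta+z$. Thus $z$ determines $\theta$, and (a) holds. The constant function $\pi_{i,\theta}\equiv c'(x_i(\theta))$ satisfies (b) and (c). The Claim applies.

**Part (ii).** Give the asset to bidder 1 and fix $N>\overline\theta_1$. Set $x=z=N+\theta$, so that the winner's effort is $b=N+\zeta\theta$. Let

$$\pi_\theta(\tau)=b-(1-\zeta)\frac bx(\tau-\theta).$$

This function is positive on $\Theta_1$, so (a) and (c) hold.

Type $\tau$'s maximal payoff before cash is $(1-\zeta)\tau\pi_\theta(\tau)+\pi_\theta(\tau)^2/2$. Its derivative at $\tau=\theta$ is $\pi_\theta'x+(1-\zeta)b=0$. Its second derivative is $\pi_\theta'\,(2(1-\zeta)+\pi_\theta')\le0$, because $-(1-\zeta)\le\pi'_\theta\le0$. At $\tau=\theta$ the optimal input is $(1-\zeta)\theta+b=x$. So (b) holds.

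Total surplus is $\zeta\theta x+(x^2-b^2)/2\ge\theta N$. Apply the Claim and let $N\to\infty$. ∎

### A.6 Proofs of Propositions 1 and 2

**Proposition 1(i).** Under transparency, $\{i\text{ wins},\ g<0\}$ is mutually recognized. By Lemma 2, $g=z(x-z)-xb\ge0$ almost surely, where $b=(x-\theta)^+$. By Lemma 1, it suffices to show that this inequality implies $J_i\le\phi_i$.

If $x\le\theta$, then $J_i\le\theta^2/2$, which is the value of (4) at $\alpha=1$.

If $x>\theta$, then $z<x$, and $g<0$ at $z=x$. Raise $z$ until $g=0$, which does not lower $J_i$. Writing $z=\alpha x$, we obtain $b=\alpha(1-\alpha)x$ and $x=\theta/d$. Substitution turns $J_i$ into the objective in (4).

**Proposition 1(ii).** The auction of WWX is feasible, so the strict inequality follows from Theorem 2(iii).

For the other inequality, let $\theta>0$ and $t=h_i(\theta)/\theta$. From (3),

$$\frac{\psi_i^{sp}(\theta;3/4)}{\theta^2}=\frac9{16}+\frac{\big([5-8t]^+\big)^2}{112}=:\chi(t).$$

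Evaluating (4) at $\alpha=1$ and at $\alpha=0.7$ gives

$$\phi_i(\theta)/\theta^2\ge\max\{0.5,\ 0.693-0.266\,t\}.$$

For $t\ge5/8$ we have $0.88\chi(t)=0.495<0.5$. On $[0,5/8]$ the function $\chi$ is convex, so it suffices to compare $0.88\chi$ with the affine bound at the endpoints. There $0.88\chi(0)<0.692$, and $0.495<0.693-0.266\cdot\frac58$.

Thus $\phi_i\ge0.88\,\psi_i^{sp}(\cdot\,;3/4)$. Take maxima over bidders and expectations, and use (2). ∎

**Proposition 2.** For quadratic costs, compare Theorems 2 and 3(ii).

For coercive costs with $c=K$, exchanging the two efforts shows that both scenarios have first-best surplus $S(\theta)$. The winner-pivotal value is $\mathbb E[\max_iS(\theta_i)]$ by Theorem 3(i).

In the seller-pivotal model, $J_i$ is surplus minus $h_ic'(b)$, and it attains its maximum by coercivity. For $0<\theta<\overline\theta_i$ we have $h_i>0$, and every surplus maximizer has $b>0$. Hence $0\le\max J_i<S(\theta)$. Lemma 1 gives the strict inequality. ∎

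### A.7 Proof of Proposition 3

Start from the allocation and inputs of WWX. Their plan is monotone, with piece rate $p=\alpha(1-\alpha)\theta/d$. We keep the allocation, the winner's input and his piece rate, and use the cash payments of Appendix A.2. Bidders' incentives and payoffs are then unchanged, so it suffices to raise total surplus.

Choose a bidder who wins with positive probability, and condition on his winning. Index his type by its conditional quantile $u$. His interim winning probability is continuous, and it is positive near the highest type. By (5), there is a nondegenerate compact interval $I$ of quantiles on which $\alpha\in(\frac12,1)$ is strictly decreasing, and on which $\alpha$, $x>0$ and

$$B:=px=\alpha(1-\alpha)x^2$$

are continuously differentiable. Outside $I$, the seller learns $u$ and nothing changes.

**The perturbation.** Fix a nonzero, continuously differentiable $\gamma\ge0$ supported in the interior of $I$. For $u\in I$, draw $\xi=\pm1$ with equal probabilities. Show the seller $s=u+\xi\delta$ if this lies in $I$, and $s=u$ otherwise. The winner does not see $\xi$. Put

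$$w=B(u)-\xi\gamma(u),\qquad\bar x(s)=\mathbb E[x(u)\mid s],\qquad\bar w(s)=\mathbb E[w\mid s].$$

The seller's recommendation and the winner's share are

$$z(s)=\frac{\bar x+\sqrt{\bar x^2-4\bar w}}2,\qquad\beta=\frac{w}{x(u)\,z(s)}.$$

The transition from $u$ to $s$ is symmetric, so $s$ is uniform on $I$. At distance more than $\delta$ from the endpoints, uniformly in $s$,

$$\bar x(s)=\frac{x(s-\delta)+x(s+\delta)}2=x(s)+o(\delta),$$

$$\bar w(s)=\frac{(B-\gamma)(s-\delta)+(B+\gamma)(s+\delta)}2=B(s)+\delta\gamma'(s)+o(\delta).$$

On the remaining set, which has measure $2\delta$, both $\bar x-x$ and $\bar w-B$ are $O(\delta)$.

Since $x^2-4B=(2\alpha-1)^2x^2>0$, the input $z(s)$ is well defined for small $\delta$. It converges uniformly to $\alpha x$. Consequently $\beta$ converges uniformly to $1-\alpha-\xi\gamma/(\alpha x^2)$. Choosing first $\gamma$ and then $\delta$ small ensures $\beta\in(0,1)$.

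**Obedience.** The winner's piece rate is $\mathbb E[\beta z\mid u]=B/x=p$, as required. The seller's marginal return is $\mathbb E[(1-\beta)x\mid s]=\bar x-\bar w/z$. This equals $z$, her marginal cost.

**The gain.** Let $H(\bar x,\bar w)=\bar xz-z^2/2$, with $z$ as above. This function is smooth near $(x,B)$, and its derivative in $\bar w$ at that point is

$$\frac{x-z}{x-2z}=-\Lambda,\qquad\text{where }\Lambda:=\frac{1-\alpha}{2\alpha-1}.$$

The change in conditional surplus is therefore

$$\int_I\big[H(\bar x,\bar w)-H(x,B)\big]\,ds=-\delta\int_I\Lambda\gamma'\,ds+o(\delta)=\delta\int_I\gamma\,d\Lambda+o(\delta).$$

Since $\alpha$ is strictly decreasing, $\Lambda$ is strictly increasing. The change is positive for small $\delta$. ∎

### A.8 Proofs of Propositions 4 and 5

**Proposition 4.** Take $x=\theta(e^b)^{\kappa_b}$ and $z=(e^s)^{\kappa_s}$. Then $C=(x/\theta)^{1/\kappa_b}$ and $K=z^{1/\kappa_s}$ satisfy the assumptions of Section 2.1, and

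$$L_i=(1+\lambda)V-\Big(1+\frac\lambda{\kappa_s}\Big)e^s-\Big(1+\frac{\lambda+h_i/\theta}{\kappa_b}\Big)e^b.$$

This is concave in the efforts, and strictly so when both are positive. The first-order conditions give $e^s=\kappa_s\alpha V$ and $e^b=\kappa_b\beta_iV$. Solving for $V$ yields (R1), the effective shares and the formula for $\psi_i$.

The share $\beta_i$ is nondecreasing in $\theta$. Hence $V$, $\psi_i$, $z$ and the piece rate $\beta_iz$ are strictly increasing, which gives (R2). Finally, $g=V-e^s/\kappa_s-e^b/\kappa_b$ is positive for small equal efforts, which gives (R3). ∎

**Proposition 5.** Put $x=\theta+e^b$, $z=e^s$ and $b=(x-\theta)^+$. The proof of Lemma 1 applies unchanged, with $J_i=x+z-b^2/2-(z^+)^2/2-h_ib$.

In the proof of Lemma 2, let each partner subtract a constant from the input instead of scaling it. This gives (1) with $g=1-b-z^+$. For $r\in[\frac12,1]$, the maximum of $J_i+(1-r)g$ is $\psi_i^a$, attained at $z=r$ and $e^b=[r-h_i]^+$. The stated minimum is therefore an upper bound on revenue.

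Each $\psi_i^a$ is strictly increasing in $\theta$, so ties have probability zero. The derivative of $\mathbb E[\max_i\psi_i^a]$ in $r_i$ is $-\mathbb E[q_ig]$. At $r_i=\frac12$ we have $g\ge0$ for all types, and at $r_i=1$ we have $g\le0$. The first-order conditions therefore give $\mathbb E[q_ig]=0$, whether or not the minimizer is interior.

Now give the winner the share $\beta=[r_i-h_i]^+$. The equality $\mathbb E[q_ig]=0$ says that the seller's expected share, given that $i$ wins, is $r_i$. She therefore chooses $z=r_i$.

A winner of type $\theta$ with share $\beta$ chooses $e^b=\beta$ and receives $\beta(\theta+r_i)+\beta^2/2$ before cash. This is affine in $\theta$, and $q_i\beta$ is nondecreasing in the report. The payment formula of Myerson (1981) then makes truthful reporting optimal, with expected rent $\mathbb E[q_ih_i\beta]$. Revenue is $\sum_i\mathbb E[q_iJ_i]$, which equals the upper bound because $\mathbb E[q_ig]=0$. ∎

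## References

Bhattacharyya, S. and F. Lafontaine (1995). Double-sided moral hazard and the nature of share contracts. *RAND Journal of Economics* 26, 761–781.

Carroll, G. and L. Bolte (2023). Robust contracting under double moral hazard. *Theoretical Economics* 18, 1623–1663.

Crémer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56, 1247–1257.

DeMarzo, P., I. Kremer and A. Skrzypacz (2005). Bidding with securities: Auctions and security design. *American Economic Review* 95, 936–959.

Dütting, P., Y. Li, I. Talgam-Cohen and J. Wu (2026). Transparency in team contracts. arXiv:2611.07494.

Dworczak, P. (2020). Mechanism design with aftermarkets: Cutoff mechanisms. *Econometrica* 88, 2629–2661.

Holmström, B. (1982). Moral hazard in teams. *Bell Journal of Economics* 13, 324–340.

Jehiel, P. (2015). On transparency in organizations. *Review of Economic Studies* 82, 736–761.

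Krähmer, D. (2020). Information disclosure and full surplus extraction in mechanism design. *Journal of Economic Theory* 187.

Laffont, J.-J. and J. Tirole (1987). Auctioning incentive contracts. *Journal of Political Economy* 95, 921–937.

Legros, P. and S. Matthews (1993). Efficient and nearly-efficient partnerships. *Review of Economic Studies* 60, 599–611.

McAfee, R. P. and J. McMillan (1987). Competition for agency contracts. *RAND Journal of Economics* 18, 296–307.

McAfee, R. P. and J. McMillan (1991). Optimal contracts for teams. *International Economic Review* 32, 561–577.

Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. *Econometrica* 70, 583–601.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Myerson, R. (1982). Optimal coordination mechanisms in generalized principal–agent problems. *Journal of Mathematical Economics* 10, 67–81.

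Obara, I. (2008). The full surplus extraction theorem with hidden actions. *B.E. Journal of Theoretical Economics* 8.

Rahman, D. and I. Obara (2010). Mediated partnerships. *Econometrica* 78, 285–308.

Romano, R. (1994). Double moral hazard and resale price maintenance. *RAND Journal of Economics* 25, 455–466.

Strausz, R. (2012). Mediated contracts and mechanism design. *Journal of Economic Theory* 147, 1280–1290.

Wang, D., R. Wang and X. Xu (2026). Optimal linear-payment auction design with aftermarket collaboration. arXiv:2604.17923.
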